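\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}{Invariant}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DTW}{\mathsf{DTW}}
\newcommand{\Lookup}{\mathsf{Lookup}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\LW}{\mathsf{LeftWave}}
\newcommand{\RW}{\mathsf{RightWave}}
\newcommand{\flush}{\mathsf{flush}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\tot}{\mathsf{sum}}
\newcommand{\lift}{\mathsf{lift}}
\newcommand{\bonus}{\mathsf{bonus}}
\newcommand{\eps}{\varepsilon}
\newcommand{\para}[1]{\paragraph{#1}}

\title{Nearly Tight Unconditional Bounds for\\ Dynamic Time Warping on Run-Length Encoded Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

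\begin{document}
\maketitle

\begin{abstract}
We compute the exact Dynamic Time Warping distance of two strings with at most $n$ runs each in $O(n^2\log n)$ time, improving on the previous $O(n^2\,\mathrm{polylog}\,n)$ bound. We also prove, with no hardness assumption, that $O(n^2)$ time is impossible for real costs: every algebraic computation tree for the problem has depth $\Omega(n^2\log\log n)$. If the runs of one string arrive online, and the distances to all run boundaries of the other string must be reported after each arrival, then $\Omega(n^2\log n)$ cell probes are needed. Our algorithm is optimal in that setting.
\end{abstract}

\section{Introduction}

Dynamic Time Warping (DTW)~\cite{Vin68} compares two sequences while allowing either of them to slow down. It is a standard similarity measure for speech, signatures and other time series. Repeating a letter is free in DTW, so it is natural to give the input by its \emph{runs}, the maximal substrings of equal letters. The \emph{run-length encoding} of a string lists the letter and the length of each run.

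Throughout, $S$ and $T$ are strings over $\Sigma$ of lengths $N$ and $M$, with $n$ and $m$ runs. The $i$'th run of $S$ ends at position $X_i$, and the $j$'th run of $T$ ends at position $Y_j$. We write $[k]=\{1,\ldots,k\}$.

\begin{definition}[Dynamic Time Warping]
Let $\delta:\Sigma^2\to\R_{\ge0}$. The cost of the cell $(x,y)\in[N]\times[M]$ is $c(x,y)=\delta(S[x],T[y])$. A \emph{warping path} starts at $(1,1)$ and takes vertical steps $(1,0)$, horizontal steps $(0,1)$ and diagonal steps $(1,1)$. Its cost is the total cost of its cells. Let $D(x,y)$ be the least cost of a warping path ending at $(x,y)$. Then $\DTW(S,T)=D(N,M)$.
\end{definition}

The textbook algorithm takes $O(NM)$ time, and a strongly subquadratic algorithm would refute the Strong Exponential Time Hypothesis (SETH)~\cite{ABW15,BK15}. For encoded strings, Boneh, Golan, Mozes and Weimann~\cite{BGMW24} achieved $\tilde O(nm)$ time. SETH says nothing about the logarithms hidden in this bound. In particular, it leaves open whether runs can be handled as cheaply as single letters, that is, in $O(nm)$ time. We reduce the overhead to a single logarithm, and we prove that for real costs some overhead is necessary.

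\para{Prior work on DTW.}
With $D(0,0)=0$ and $D(x,0)=D(0,y)=\infty$ for $x,y\ge1$, we have
\begin{equation}\label{eq:dp}
D(x,y)=c(x,y)+\min\{D(x-1,y),\,D(x,y-1),\,D(x-1,y-1)\}.
\end{equation}
A run of $S$ and a run of $T$ define a \emph{block} of cells of equal cost. Evaluating~\eqref{eq:dp} only on block boundaries takes $O(Nm+Mn)$ time, and Froese, Jain, Rymar and Weller~\cite{FJRW23} obtained $O(n^2m+nm^2)$ time by keeping only the diagonals through block corners. Xi and Kuszmaul~\cite{XK22} gave a $(1+\eps)$-approximation in near-quadratic time.

The exact algorithm of~\cite{BGMW24} reduces DTW to $O(nm)$ range operations on an array. The analysis in its 2023 arXiv version gives $O(\log^4(nm))$ time per operation. Its authors remark that they did not optimize this exponent and that some of the logarithms can be removed. More recent work gives conditional lower bounds for the low-distance regime~\cite{BGK26} and for approximation on encoded strings~\cite{Wang26}. We know of no earlier superquadratic lower bound for the problem.

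\para{Prior work on edit distance.}
Clifford, Gawrychowski, Kociumaka, Martin and Uzna\'nski~\cite{CGKMU19} compute the unit-cost edit distance of encoded strings in $O(nm\log(nm))$ time. They represent the distances along block boundaries by piecewise linear functions, an idea that underlies both~\cite{BGMW24} and our algorithm. Their functions have only three possible slopes. For DTW with arbitrary costs the slopes are unrestricted.

\para{Our results and techniques.}
Our algorithm matches the edit distance bound for every cost function $\delta$ that can be evaluated in constant time.

\begin{theorem}\label{t:upper}
Given the run-length encodings of $S$ and $T$, the distance $\DTW(S,T)$ can be computed deterministically in $O(nm\log(n+m))$ time.
\end{theorem}

This holds on the real RAM, and on the word RAM when lengths and costs are integers of $O(1)$ words. We use the range operations of~\cite{BGMW24}, with their two kinds of addition merged into one.

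\begin{definition}[Range operations]\label{d:ops}
Let $A$ be an array, initially zero.
\begin{itemize}
\item $\Lookup(k)$ returns $A[k]$.
\item $\Add(i,j,g,c)$ adds $gk+c$ to $A[k]$ for all $i\le k\le j$.
\item $\LW(i,j,\alpha)$ replaces $A[k]$ by $\min_{i\le t\le k}(A[t]+\alpha(k-t))$ for all $i\le k\le j$.
\item $\RW(i,j,\alpha)$ replaces $A[k]$ by $\min_{k\le t\le j}(A[t]+\alpha(t-k))$ for all $i\le k\le j$.
\end{itemize}
\end{definition}

\begin{theorem}\label{t:ds}
Any sequence of $s\ge2$ range operations can be served online in $O(s\log s)$ total time.
\end{theorem}

The data structure streamlines that of~\cite{BGMW24}. From there we take the partition of $A$ into concave pieces, the pending rays, and the distinction between rays that stay inside a piece and rays that leave it. We give every piece its own search tree and never round its breakpoints. All pending work then fits in lazy tags of constant size, and the recursive Add-min structure of~\cite{BGMW24} is not needed.

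Our main technical result is that the running time cannot be lowered to $O(nm)$. We work with \emph{algebraic computation trees}~\cite{BenOr83}, in which a step applies $+,-,\times,/$ or $\sqrt{\ }$ to inputs, constants and earlier results, or branches on a sign. Once the run lengths are fixed, any deterministic real RAM algorithm without rounding unfolds into such a tree. This covers the textbook algorithm, that of~\cite{BGMW24}, and ours.

\begin{theorem}\label{t:real}
For all sufficiently large $n\le m$ there are run lengths, each at most $n$, for two strings with at most $n$ and $m$ runs, such that every algebraic computation tree that computes $\DTW(S,T)$ from the costs between the runs has depth $\Omega(nm\log\log n)$. This holds even if $\delta$ is promised to be a metric.
\end{theorem}

The run lengths are fixed in advance, so the bound does not come from sorting the corner diagonals. We show that DTW can track the maxima of $\Theta(m)$ arrays that each undergo $\Theta(n)$ suffix additions at fixed positions. We then design additions for which these maxima reveal whether $\Theta(nm)$ real parameters all belong to $[K]$, where $K=\Theta(\log n/\log\log n)$. A direct design would spend $\Theta(K)$ additions per parameter. We spend $O(1)$, by making one addition serve a different purpose at each level of a tree.

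In the \emph{online} version of the problem, the run lengths of $T$ are known and the runs of $S$ arrive one by one. Run $i$ comes with its length and its $m$ costs, and $D(X_i,Y_1),\ldots,D(X_i,Y_m)$ must be reported before the next run arrives. Our algorithm solves this version in the same time. Here we obtain a matching lower bound.

\begin{theorem}\label{t:online}
Let $n\le m$ be sufficiently large. In the cell-probe model with cells of $\omega\ge\log_2 m$ bits, every deterministic algorithm for the online version with $O(\omega)$-bit integer costs makes $\Omega(nm\log n)$ probes on some instance with at most $n$ and $m$ runs. Hence the online complexity is $\Theta(nm\log n)$ for $n\le m\le n^{O(1)}$.
\end{theorem}

We do not close the offline gap between $\log\log n$ and $\log n$. Also, Theorem~\ref{t:real} uses real costs and a large alphabet. It does not exclude $O(nm)$ time on the word RAM, or for a particular cost function such as $|a-b|$.

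\section{DTW via Range Operations}\label{s:reduction}

This section derives Theorem~\ref{t:upper} from Theorem~\ref{t:ds}. The reduction is due to~\cite{BGMW24}. We include a short proof for completeness.

\para{The frontier.}
In the boundary conditions of~\eqref{eq:dp}, replace $\infty$ by a number $\Lambda$ that exceeds the cost of every warping path. This changes no $D(x,y)$ with $x,y\ge1$. We process the blocks in row-major order, and regard row $0$ and column $0$ as processed from the start. Diagonal $d$ consists of the cells with $y-x=d$. For $-N\le d\le M$, let $F[d]$ be the value of $D$ at the last processed cell of diagonal $d$.

\begin{lemma}[\cite{BGMW24}]\label{l:block}
When a block is processed, $F$ can be updated by $O(1)$ range operations.
\end{lemma}

We first use the lemma and then prove it.

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Two $\Add$ operations set $F[d]=\Lambda$ for all $d\ne0$. We then apply Lemma~\ref{l:block} to each block. Right after the block of runs $i$ and $j$ is processed, $\Lookup(Y_j-X_i)$ returns $D(X_i,Y_j)$. There are $O(nm)$ operations, so Theorem~\ref{t:ds} gives the time bound. The algorithm is online provided upper bounds on $N$ and on the costs are known. On the word RAM the word size supplies them.
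\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:block}]
If $y\ge2$ and $T[y-1]=T[y]$, then $D(x,y-1)\le D(x,y)$. For $x=0$ both sides equal $\Lambda$. For $x\ge1$, take an optimal path to $(x,y)$, move its cells in column $y$ to column $y-1$, and delete the repeated cell if one arises. The same monotonicity holds for two rows in one run of $S$.

Let the block have cost $c$, rows $x_0+1,\ldots,x_0+h$ and columns $y_0+1,\ldots,y_0+w$. Put $z=y_0-x_0$. The block meets the diagonals from $a=z-h+1$ to $b=z+w-1$. Before it is processed, $F[z+k]=D(x_0,y_0+k)$ for $0\le k\le w$, and $F[z-k]=D(x_0+k,y_0)$ for $0\le k\le h$.

Let $E_k=D(x_0+1,y_0+1+k)-c$. By~\eqref{eq:dp} and monotonicity,
\[
E_0=\min\{F[z-1],F[z],F[z+1]\},\qquad E_k=\min\{E_{k-1}+c,\;F[z+k]\}\quad(1\le k<w).
\]
So setting $F[z]$ to $E_0$ and calling $\LW(z,b,c)$ leaves $E_k$ in $F[z+k]$. The call $\RW(a,z,c)$ treats the first column in the same way. Now $F[d]+c$ is the value of $D$ at the first cell of the block on diagonal $d$.

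At every later cell of the block on that diagonal, monotonicity gives $D(x,y)=c+D(x-1,y-1)$. It remains to add $c\cdot\min\{d-a+1,\,b-d+1,\,h,\,w\}$ to $F[d]$ for $a\le d\le b$. This takes at most three $\Add$ operations.
\end{proof}

\section{Implementing the Range Operations}\label{s:ds}

We now prove Theorem~\ref{t:ds}. We pad $A$ with one entry at each end, which no update touches. We maintain a continuous piecewise linear function $f$ with $f(k)=A[k]$ at every index $k$. We also maintain a set of indices called \emph{anchors}, which includes both ends of the array. The real interval between two consecutive anchors is a \emph{piece}.

\begin{invariant}\label{i:concave}
The function $f$ is concave on every piece.
\end{invariant}

The \emph{chord slope} of the piece $[p,q]$ is $\gamma=(f(q)-f(p))/(q-p)$. Breakpoints of $f$ inside a piece need not be integers.

\subsection{Waves on Concave Pieces}

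Fix anchors $i<j$ and a slope $\alpha$. For real $x\in[i,j]$, let $f^\alpha(x)=\min_{t\in[i,x]}(f(t)+\alpha(x-t))$, where $t$ ranges over the reals.

\begin{lemma}\label{l:wave}
\begin{enumerate}
\item At each integer $k\in[i,j]$, $f^\alpha(k)$ is the value that $\LW(i,j,\alpha)$ assigns to $A[k]$.
\item If a continuous function $\hat f$ satisfies $f^\alpha\le\hat f\le f$ on $[i,j]$, then $\hat f^\alpha=f^\alpha$.
\item Suppose all pieces in $[i,j]$ have chord slope at most $\alpha$. Then on each such piece $[p,q]$ we have $f^\alpha(x)=\min\{f(x),\,f(p)+\alpha(x-p)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By concavity, the minimum of $f(t)-\alpha t$ over $[i,x]$ is attained at $x$ or at an anchor. This gives the first claim. Under the hypothesis of the third claim, $f(t)-\alpha t$ is nonincreasing along the anchors, so among the anchors up to $x$ it suffices to consider the last. The second claim holds because the map $f\mapsto f^\alpha$ is monotone and idempotent.
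\end{proof}

\subsection{The Data Structure}

\para{Records.}
The record of a piece $[p,q]$ holds its chord slope $\gamma$, a linear function $o$, a concave piecewise linear function $E$ on $[p,q]$, and two \emph{pending slopes} $\lambda\in\R\cup\{\infty\}$ and $\rho\in\R\cup\{-\infty\}$. The segments of $E$ are kept in a balanced search tree that supports splitting. We write $e=E+o$.

\begin{invariant}\label{i:record}
We have $\rho\le\gamma=(e(q)-e(p))/(q-p)\le\lambda$, and for $x\in[p,q]$,
\[
f(x)=\min\{e(x),\ e(p)+\lambda(x-p),\ e(q)+\rho(x-q)\}.
\]
\end{invariant}

A term with an infinite slope is omitted. The inequalities ensure that $f$ agrees with $e$ at $p$ and at $q$. The formula implies Invariant~\ref{i:concave}. Initially there is one piece, with $E=o=0$ and infinite pending slopes.

We show below that $O(s)$ pieces and segments are ever created, so each search tree operation takes $O(\log s)$ time.

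\para{Tags.}
A \emph{tag} $(g,c,\ell,r)$ acts on a record by
\[
o(x)\gets o(x)+gx+c,\qquad \gamma\gets\gamma+g,\qquad \lambda\gets\min\{\lambda+g,\ell\},\qquad \rho\gets\max\{\rho+g,r\}.
\]
Applying $(g,c,\ell,r)$ and then $(g',c',\ell',r')$ is the same as applying the single tag
\[
(g+g',\ c+c',\ \min\{\ell+g',\ell'\},\ \max\{r+g',r'\}).
\]
This way of composing additions with minima is folklore. We keep the records, ordered by position, in one balanced search tree with lazily propagated tags. Each node also stores the least and greatest chord slope in its subtree, and a tag just shifts these by $g$.

In $O(\log s)$ time we can therefore access, insert or delete a record, or apply a tag to a range of pieces. In the same time we can find the first piece in a range with $\gamma>\alpha$, or the last with $\gamma<-\alpha$.

\para{The $\flush$ operation.}
This operation makes the pending slopes of a piece infinite without changing $f$. The function $e(x)-e(p)-\lambda(x-p)$ is concave and vanishes at $p$, so it is nonnegative exactly on a prefix of the piece. We find the end of this prefix by descending the tree of $E$, split the prefix off, and put one segment in its place. We then handle $\rho$ symmetrically.

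To make an index $k$ an anchor, we flush its piece, split the tree of $E$ at $k$, and form two records with the same function $o$. Both procedures take $O(\log s)$ time and create $O(1)$ segments.

\subsection{Implementing the Operations}

\para{$\Lookup(k)$.} Find a piece containing $k$ and evaluate the formula of Invariant~\ref{i:record}.

\para{$\Add(i,j,g,c)$.}
Make $i-1$, $i$, $j$ and $j+1$ anchors and read their values. Apply the tag $(g,c,\infty,-\infty)$ to the pieces in $[i,j]$. This adds $gx+c$ to each of the three terms in Invariant~\ref{i:record}. Finally, replace each of the pieces $[i-1,i]$ and $[j,j+1]$ by the segment joining its new end values.

\para{$\LW(i,j,\alpha)$.}
If $i=j$ there is nothing to do. Otherwise make $i$, $j$ and $j+1$ anchors, and proceed in two phases.

\emph{Phase I} repeats the following as long as some piece in $[i,j]$ has $\gamma>\alpha$. Let $[p,q]$ be the first such piece, and consider the ray $r(x)=f(p)+\alpha(x-p)$. Scan the anchors in $(p,j]$ for the first anchor $q'$ with $f(q')<r(q')$. Since $\gamma>\alpha$, we have $q'\ne q$.
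\begin{itemize}
\item If there is no such anchor, then $f\ge r$ on $[p,j]$ by concavity. Replace the pieces in $[p,j]$ by one piece on which $f=r$. Its chord slope is $\alpha$, so Phase I ends.
\item Otherwise let $p'\ge q$ be the anchor preceding $q'$. By concavity there is $x^*\in[p',q')$ such that $f\ge r$ on $[p,x^*]$ and $f<r$ on $(x^*,q']$. The slope of $f$ just after $x^*$ is less than $\alpha$, so $\min\{f,r\}$ is concave on $[p,q']$. Make $[p,q']$ one piece carrying this function. To do so, flush $[p',q']$, find $x^*$ in its tree, replace the part before $x^*$ by the segment $r-o$ on $[p,x^*]$, recompute $\gamma$, and delete the records in $[p,p']$.
\end{itemize}
In both cases the new function lies between $f^\alpha$ and $f$ on $[i,j]$, because $f^\alpha\le r$ on $[p,j]$. By Lemma~\ref{l:wave}(2), Phase I does not change $f^\alpha$.

\emph{Phase II} applies the tag $(0,0,\alpha,-\infty)$ to the pieces in $[i,j]$. All of them now have $\gamma\le\alpha$, so the inequalities of Invariant~\ref{i:record} are preserved. By Lemma~\ref{l:wave}(3), the represented function becomes $f^\alpha$. Finally, we replace the piece $[j,j+1]$ by the segment joining its end values. Lemma~\ref{l:wave}(1) shows that the result is correct.

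\para{$\RW(i,j,\alpha)$.}
This is the mirror image. Phase I removes the pieces with $\gamma<-\alpha$, last one first, and Phase II applies the tag $(0,0,\infty,-\alpha)$.

\para{Complexity.}
An operation creates at most four anchors. An iteration of Phase I that removes $k$ anchors takes $O((k+1)\log s)$ time and creates $O(1)$ segments. Every iteration removes an anchor, except possibly the last one of a wave. So there are $O(s)$ iterations overall, $O(s)$ segments are created, and the total time is $O(s\log s)$.

If all parameters are integers, then every stored line has integer coefficients. These are polynomially bounded in $s$, the indices, the parameters and the array entries. Breakpoints and chord slopes are quotients of two such integers and can be compared by cross-multiplication. Thus the bound also holds on the word RAM. This proves Theorem~\ref{t:ds}.

\section{Lower Bounds via Suffix Additions}\label{s:lower}

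A \emph{suffix addition} with position $\pi$ and amount $\theta$ adds $\theta$ to all entries of an array from index $\pi$ on. Fix positions $\pi_1,\ldots,\pi_k\in[W]$, and consider $G$ arrays of length $W$, initially zero. At time $t\in[k]$, array $g$ undergoes a suffix addition with position $\pi_t$ and amount $\theta_{t,g}$. Let $A_g^t$ be its content after time $t$. Both lower bounds simulate this process by DTW.

\subsection{The Strings}\label{s:strings}

Let $T$ have $k+1+2G$ runs of length $W$. Let $S$ have $k+1$ runs, ending at $X_t=tW+1-\pi_t$ for $t\le k$ and at $N=(k+1)W$. Thus $M-N=2GW$, and no run is longer than $2W$. Each run has its own letter.

Given numbers $\Delta_{t,j}$, let the cost between run $t$ of $S$ and run $j$ of $T$ be
\[
\Gamma+\sum_{t'<t}\Delta_{t',j},\qquad\text{where }\ \Gamma>(2M+1)\mu\ \text{ and }\ \mu=\sum_{t,j}|\Delta_{t,j}|.
\]
Put distinct letters of the same string at distance $\Gamma$. All distances between distinct letters are then positive and within a factor $2$ of each other, so $\delta$ is a metric.

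For $0\le t\le k$ and $d\in[2GW]$, define
\[
V_t(d)=\sum_{t'\le t}\Delta_{t',\lceil (X_{t'}+d)/W\rceil}.
\]
Let $\tau(x)$ be the number of indices $t\le k$ with $X_t<x$. For $y\ge x$, let $C(x,y)$ be the cost of the path that follows row $1$ to $(1,y-x+1)$ and then goes diagonally to $(x,y)$.

\begin{lemma}\label{l:paths}
For $x\in[N]$ and $0\le y-x\le 2GW$,
\[
D(x,y)=C(x,y)+\min_{1\le x_1\le\cdots\le x_{y-x}\le x}\ \sum_{d=1}^{y-x}V_{\tau(x_d)}(d).
\]
If also $x<N$ and $y>x$, then $C(x+1,y)=C(x,y)+V_{\tau(x+1)}(y-x)$.
\end{lemma}

\begin{proof}
A path to $(x,y)$ without vertical steps has $y$ cells, and any other path has more. Since $(y+1)(\Gamma-\mu)>y(\Gamma+\mu)$, an optimal path has no vertical step. Such a path is determined by the rows $x_1\le\cdots\le x_{y-x}$ of its horizontal steps.

Start with all these steps in row $1$, and lower them to their rows in decreasing order of $d$. Lowering the $d$'th step from row $x'$ to row $x'+1$ exchanges the cell $(x',x'+d)$ for the cell $(x'+1,x'+d)$. This changes the cost by $\Delta_{t,\lceil(X_t+d)/W\rceil}$ if $x'=X_t$, and by zero if $x'$ does not end a run. Summing these changes gives the first formula.

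For the second, take the path defining $C(x,y)$, lower its last horizontal step to row $x$, and exchange $(x,y)$ for $(x+1,y)$. The result is the path defining $C(x+1,y)$.
\end{proof}

Write $d=eW+p$ with $p\in[W]$. Then $\lceil(X_t+d)/W\rceil$ equals $t+e+1$ if $p\ge\pi_t$, and $t+e$ otherwise. Set $\Delta_{t,t+2g-1}=\theta_{t,g}$, and set all other $\Delta_{t,j}$ to zero. For $g\in[G]$ and $p\in[W]$ we obtain
\begin{equation}\label{eq:V}
V_t((2g-2)W+p)=A_g^t[p],\qquad V_t((2g-1)W+p)=\sum_{t'\le t,\ \pi_{t'}>p}\theta_{t',g}.
\end{equation}
We call the diagonals in the second formula \emph{buffers}.

\begin{lemma}\label{l:embed}
For any $G$ and any positions $\pi_1,\ldots,\pi_k\in[W]$ there are run lengths, at most $2W$ each, for strings with $2k+3$ and $2k+3+2G$ runs, with the following property. From the amounts $\theta_{t,g}$ one can compute, with $O(k(k+G))$ arithmetic operations and comparisons, metric costs and a number $C_0$ such that $\DTW(S,T)\ge C_0$ if and only if $A^t_g[p]\ge0$ for all $t,g,p$.
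\end{lemma}

\begin{proof}
Append $k$ additions that undo the given ones in reverse order. Then add one time at the beginning and one at the end, both with position $1$ and amounts zero. Apply the construction above to these $k'=2k+2$ times, with one change. For all $g$, set $\Delta_{1,1+2g}=\Gamma_0$ and $\Delta_{k',k'+2g}=-\Gamma_0$, where $\Gamma_0$ is the sum of the absolute values of the amounts.

This change adds $\Gamma_0$ to $V_t$ on the buffers for $1\le t<k'$, and affects no other value of $V_t$. By~\eqref{eq:V}, $V_t$ is therefore always nonnegative on the buffers. On the other diagonals it shows the arrays. Moreover, $V_0=V_{k'}=0$.

Let $C_0=C(N,M)$, a fixed linear combination of the costs. If all values $V_t(d)$ are nonnegative, Lemma~\ref{l:paths} gives $\DTW(S,T)\ge C_0$. Suppose instead that $V_t(d)<0$. Put the $d$'th horizontal step in row $X_t+1$, all earlier ones in row $1$, and all later ones in row $N$. This path costs $C_0+V_t(d)<C_0$.
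\end{proof}

\subsection{Real Costs}

We use the following theorem of Ben-Or.

\begin{theorem}[\cite{BenOr83}]\label{t:benor}
There are constants $c_1,c_2>0$ such that an algebraic computation tree deciding membership in a subset of $\R^r$ with at least $\mathcal N$ connected components has depth at least $c_1\log\mathcal N-c_2r$.
\end{theorem}

A \emph{schedule} is a sequence of suffix additions on one array, initially zero, in which some moments are marked as \emph{queries}. The next lemma is the core of the lower bound. It is proved in Section~\ref{s:schedule}.

\begin{lemma}[Integrality schedule]\label{l:schedule}
Let $K\ge2$ and $W=(2K^2)^K$. There is a schedule on an array of length $W$ with $W$ queries and $O(W)$ additions, depending on parameters $\xi\in[1,K]^{W/2}$ and $\zeta\in[-1,1]^{W/2}$. Its positions are fixed, and each amount is a fixed affine function of $O(1)$ parameters. Let $P_i(\xi,\zeta)$ be the largest array entry at query $i$. There is a polynomial $Q(\xi,\zeta)$, computable with $O(W)$ arithmetic operations, such that for every $\xi$,
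\[
\xi\in[K]^{W/2}\quad\Longleftrightarrow\quad \sum_{i=1}^W P_i(\xi,\zeta)\le Q(\xi,\zeta)\ \text{ for some }\zeta.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:real}]
Given $\xi$, $\zeta$ and $\beta\in\R^W$, we turn the schedule into a sequence of additions called an \emph{epoch}. Let $\Gamma_1$ be the sum of the absolute values of the amounts in the schedule.
\begin{enumerate}
\item Add $\Gamma_1$ to the whole array.
\item Run the schedule with all amounts negated. At query $i$, add $\beta_i-\Gamma_1$ to the whole array, and then add $\Gamma_1-\beta_i$.
\item Undo all of the above in reverse order.
\end{enumerate}
An epoch takes the zero array back to zero. The array stays nonnegative throughout if and only if $P_i(\xi,\zeta)\le\beta_i$ for all $i$. An epoch has at most $\kappa W$ additions, for an absolute constant $\kappa\ge1$, and their positions are fixed.

Take the largest $K$ with $\kappa W\le n/5$, so that $K=\Theta(\log n/\log\log n)$. Use $G=\lfloor m/5\rfloor$ arrays, and run $J=\lfloor n/(5\kappa W)\rfloor$ consecutive epochs on each. Give each of these $JG$ epochs its own variables $(\xi,\zeta,\beta)$. The total number of $\xi$-variables is $Z=JGW/2=\Theta(nm)$, and there are $4Z$ variables in all. Let $\mathcal Y\subseteq\R^{4Z}$ be the set of assignments in which every epoch satisfies
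\[
\xi\in[1,K]^{W/2},\qquad \zeta\in[-1,1]^{W/2},\qquad \sum_i\beta_i\le Q(\xi,\zeta),\qquad P_i(\xi,\zeta)\le\beta_i\ \text{ for all }i.
\]
By Lemma~\ref{l:schedule}, the projection of $\mathcal Y$ to the $\xi$-variables is exactly $[K]^Z$. Hence $\mathcal Y$ has at least $K^Z$ connected components.

The first three conditions can be checked for all epochs with $O(nm)$ operations. By Lemma~\ref{l:embed} with $k\le n/5$, the fourth can be checked for all epochs with $O(nm)$ operations and one DTW computation. That computation has metric costs and fixed run lengths of at most $2W\le n$, and its strings have at most $n$ and $m$ runs. If a tree of depth $H$ performs it, then Theorem~\ref{t:benor} gives
\[
H+O(nm)\ \ge\ c_1Z\log K-4c_2Z .
\]
Since $\log K=\Theta(\log\log n)$, we get $H=\Omega(nm\log\log n)$.
\end{proof}

\subsection{The Online Version}

In the cell-probe model, an algorithm pays only for accessing memory cells, whose addresses have $O(\omega)$ bits. It keeps nothing outside memory between two arrivals. We apply the information transfer method of P\u{a}tra\c{s}cu and Demaine~\cite{PD06}, with their bit-reversal sequence.

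\begin{proof}[Proof of Theorem~\ref{t:online}]
Let $k=W$ be the largest power of two not exceeding $n/5$, and let $G=\lfloor m/5\rfloor$. Let $\pi_t-1$ be the reversal of the $\log_2k$ bits of $t-1$. Draw the amounts $\theta_{t,g}$ independently and uniformly from $\{0,\ldots,2^\omega-1\}$. Use the strings of Section~\ref{s:strings}, with $\Delta$ as in~\eqref{eq:V} and $\Gamma=(2M+1)kG2^\omega$. All costs have $O(\omega)$ bits.

For each $t\in[k]$, give position $X_t+1$ of $S$ a new letter with unchanged costs, so that it is a run of its own. Then $S$ has at most $2k+1\le n$ runs. Let \emph{phase} $t$ be the arrival of rows $X_t+1,\ldots,X_{t+1}$. The amounts $\theta_{t,g}$ are first revealed in this phase.

All values $V_t(d)$ are nonnegative, so $D=C$ in Lemma~\ref{l:paths}. Let $t\ge2$, so that $\pi_t\ge2$, and let $y=Y_{t+2g-2}$. Then $y-X_t=(2g-2)W+\pi_t-1$. By Lemma~\ref{l:paths} and~\eqref{eq:V},
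\begin{equation}\label{eq:sums}
D(X_t+1,y)-D(X_t,y)=\sum_{t'<t,\ \pi_{t'}<\pi_t}\theta_{t',g}.
\end{equation}
With $O(nm)$ additional probes in total, the algorithm can store its previous output. So we may assume that it reports the sums~\eqref{eq:sums} for all $g$ in phase $t$.

Consider a dyadic interval $I$ of $2\ell$ phases, with halves $I_0$ and $I_1$. Sorted by $\pi_t$, its phases alternate between $I_0$ and $I_1$, beginning with $I_0$. Hence, given all amounts outside $I_0$, the sums reported in $I_1$ determine the amounts in $I_0$. These amounts have $\ell G\omega$ bits of entropy.

Let $\mathcal C_I$ be the set of cells that are read during $I_1$ when their latest write was during $I_0$. From the amounts outside $I_0$, together with the addresses of these cells and their contents at the end of $I_0$, we can simulate the algorithm during $I_1$. Therefore $\ell G\omega\le O(\omega)\cdot(\mathbb E|\mathcal C_I|+1)$, and so $\mathbb E|\mathcal C_I|=\Omega(\ell G)$.

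A read counts for at most one interval $I$, namely the smallest one containing both the read and the preceding write. Summing over all $I$ gives $\Omega(kG\log k)=\Omega(nm\log n)$ expected probes.
\end{proof}

\section{The Integrality Schedule}\label{s:schedule}

It remains to prove Lemma~\ref{l:schedule}. We arrange the array as a tree of height $K$. At each query, the path from the root to the largest entry has two candidate children at every level. The choice between them compares a parameter with a threshold $b\in[K]$.

Every comparison is made twice, with opposite signs, so the two maxima together reveal an absolute value $|\xi_a-b|$. This pairing is modeled on the two-dimensional small ball inequality and its relation to binary nets~\cite{BF15}, although we use no result from there.

To confine the path to the two candidates, we raise a window of children by $1$. We cannot afford new additions for this at every level. So the addition that creates an edge of a window is placed inside a neighboring child, where it also creates or removes an edge of a window one level down.

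\subsection{The Construction}

\para{The tree.}
Let $B=2K^2$. The $W=B^K$ array entries are the leaves of a complete $B$-ary tree of height $K$. The children of an inner node are named, from left to right,
\[
L_{K^2},\ldots,L_2,L_1,R_1,R_2,\ldots,R_{K^2}.
\]
The $L_u$ and the root are \emph{left} nodes, and the $R_u$ are \emph{right} nodes. We identify the index $u=(b-1)K+a$ with the pair $(a,b)\in[K]^2$. \emph{Window} $u$ consists of the children from $L_u$ to $R_u$.

\para{Slots and rounds.}
A node of height $h$ goes through $B^h$ \emph{slots}. For $h\ge1$ these form $B^{h-1}$ \emph{rounds} of $B$ slots each. A round starts with a \emph{forward pass}, which has one slot for each pair $(a,b)$, ordered by $a$ and then by $b$. It ends with a \emph{backward pass}, which has the same pairs in reverse order. We put $\sigma=1$ in a forward pass and $\sigma=-1$ in a backward pass.

Each round of each inner node has its own parameters $\xi_1,\ldots,\xi_K$ and $\zeta_1,\ldots,\zeta_K$. There are $KB^{K-1}=W/(2K)$ rounds in total, and hence $W/2$ parameters of each kind.

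\para{Ticks.}
A node is driven by \emph{ticks}, four per slot. The signs of these four ticks are $+,-,+,-$ for a left node, and $-,+,-,+$ for a right node. A \emph{unit step} at a leaf boundary adds $1$ or $-1$ to all entries to the right of that boundary.

A leaf handles a tick by placing a unit step with the sign of the tick. A left leaf places it at its right boundary, and a right leaf at its left boundary.

An inner node, in a slot with index $u=(a,b)$, uses the four ticks to switch the two \emph{edges} of window $u$ on and off:
\begin{center}
\begin{tabular}{l|llll}
 & tick 1 & tick 2 & tick 3 & tick 4\\ \hline
left node & left edge on & right edge on & right edge off & left edge off\\
right node & right edge on & left edge on & left edge off & right edge off
\end{tabular}
\end{center}
If $a<K$, the node switches the left edge by sending one tick to $L_{u+1}$, and the right edge by sending one tick to $R_{u+1}$. We say that this child \emph{carries} the edge. If $a=K$, the node itself places a unit step with the sign of its tick, at the left boundary of $L_u$ or at the right boundary of $R_u$, respectively.

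The $2K$ children with an index of the form $(1,b)$ never carry an edge. The node sends each of them two \emph{extra} ticks while handling the first tick of a round, and two more while handling the last.

The schedule sends $4W$ ticks to the root. Each is handled completely before the next is sent. A node is \emph{open} in slot $i$ when it has handled exactly $4i-2$ ticks. The queries are the $W$ moments at which the root is open.

\para{Bonuses.}
Let $\eps_h=(32K^3)^{h-K-1}$, so that $\eps_{K+1}=1$. An inner node $v$ of height $h$ also adds a \emph{bonus} to all entries below each of its children. In a slot with index $(a,b)$, the bonuses of the two children with index $u'=(a',b')$ are
\begin{equation}\label{eq:bonus}
\bonus_v(L_{u'})=3Ku'\eps_h,\qquad \bonus_v(R_{u'})=\bigl(3Ku'+\zeta_a+\sigma(\xi_a-b')\bigr)\eps_h .
\end{equation}
Here $\xi_a$ and $\zeta_a$ belong to the current round of $v$. The terms $3Ku'\eps_h$ are present from the start. The node updates the other terms while handling the first tick of each slot.

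Since $|\zeta_a+\sigma(\xi_a-b')|\le K$, a bonus is always within $K\eps_h$ of $3Ku'\eps_h$. In particular, it lies in $[0,4K^3\eps_h]$.

\para{The number of additions.}
A tick either places one unit step or is passed on to one child. So the number of unit steps equals the number of root ticks plus the number of extra ticks, which is $4W+8K\cdot W/(2K)=8W$. The terms $3Ku'\eps_h$ of all nodes sum to one fixed array, which we build at the start with $W$ suffix additions.

The term $(\zeta_a+\sigma\xi_a)\eps_h$ is common to all right children of $v$, and it changes at most $2K$ times per round. The term $-\sigma b'\eps_h$ is constant on each of $K$ intervals, and it changes twice per round. A change on an interval takes two suffix additions. These terms therefore need $O(K)$ additions per round, and $O(W)$ overall. All positions are fixed, and each amount is affine in at most four parameters.

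\subsection{The Maximum at a Query}

\begin{lemma}\label{l:open}
If an inner node is open in a slot with index $u$ of its round $r$, then its children $L_u$ and $R_u$ are open in their slot $r$.
\end{lemma}

\begin{proof}
Let $u=(a,b)$. It suffices to show that in each round these children receive two ticks before the forward slot $(a,b)$ is open, two ticks after the backward slot $(a,b)$ is open, and no others. For $a=1$ these are the extra ticks. For $a>1$ the children receive ticks only in the two slots with index $u-1=(a-1,b)$, two in each. The forward slot $(a-1,b)$ precedes the forward slot $(a,b)$, and the backward slot $(a-1,b)$ follows the backward slot $(a,b)$.
\end{proof}

In what follows we look at a node $v$ only between its ticks. The \emph{steps of $v$} are the unit steps placed so far by $v$ and its descendants. They all lie in the span of $v$, including its two boundaries. Let $\tot(v)$ be the sum of their signs.

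By induction on the height, $\tot(v)=0$ after an even number of ticks. After an odd number, it is $1$ for a left node and $-1$ for a right node. Indeed, a child has an odd tick count exactly when it carries an edge that is on. So a left edge contributes $1$ while it is on, a right edge contributes $-1$ while it is on, and everything else cancels.

For a leaf $\ell$ in the subtree of $v$, let $\val_v(\ell)$ be the contribution to entry $\ell$ of the steps of $v$ and of the bonuses given by $v$ and its descendants, minus $\min\{0,\tot(v)\}$. At a query, $\val_{\mathrm{root}}(\ell)$ is the array entry itself. For a leaf, $\val_\ell(\ell)=0$, by the choice of the boundary at which it places its steps.

If $\ell$ is in the subtree of the child $c$ of $v$, then
\begin{equation}\label{eq:val}
\val_v(\ell)=\lift_v(c)+\bonus_v(c)+\val_c(\ell).
\end{equation}
Here $\lift_v(c)$ is the signed count of the steps of $v$ that are not steps of $c$ and lie to the left of the leaves of $c$, plus $\min\{0,\tot(c)\}-\min\{0,\tot(v)\}$. Let $u$ be the index of the current slot. Checking the four states of the two edges shows that $\lift_v(c)$ is $1$ on the following children and $0$ on all others, including the carriers:
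\begin{center}
\begin{tabular}{l|l}
edges that are on & children with lift $1$\\ \hline
neither & none\\
left only & $L_u$ and all children to its right\\
right only & $R_u$ and all children to its left\\
both & the children in window $u$
\end{tabular}
\end{center}

The tick count of $v$ determines the state of its whole subtree. So we may define $P_v(i)$ as the maximum of $\val_v$ when $v$ is open in slot $i$. For a leaf it is $0$, and for the root it is $P_i(\xi,\zeta)$.

\begin{lemma}\label{l:peak}
Let $v$ have height $h$. Then always $\val_v\le h+\eps_{h+1}/4$, and $P_v(i)\ge h$ for every slot $i$. If $h\ge1$ and slot $i$ belongs to round $r$ and has index $u=(a,b)$, then
\[
P_v(i)=1+3Ku\eps_h+\max\bigl\{P_{L_u}(r),\ P_{R_u}(r)+\eps_h(\zeta_a+\sigma(\xi_a-b))\bigr\}.
\]
\end{lemma}

\begin{proof}
We use induction on $h$. The case $h=0$ is immediate. For $h\ge1$, equation~\eqref{eq:val} gives
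\[
\val_v\le1+4K^3\eps_h+(h-1)+\eps_h/4\le h+8K^3\eps_h=h+\eps_{h+1}/4 .
\]
Now let $v$ be open in slot $i$, so that both edges are on. By Lemma~\ref{l:open}, the maxima of $\val_v$ below $L_u$ and below $R_u$ are the two values compared in the formula. The first is at least $h+3Ku\eps_h$, so $P_v(i)\ge h$.

A child outside the window has lift $0$, so its values are at most $h-1+\eps_{h+1}/4<h$. A child with index $u'<u$ has values at most $h+(3K(u-1)+K+\frac14)\eps_h<h+3Ku\eps_h$. Hence the maximum is attained below $L_u$ or $R_u$.
\end{proof}

\subsection{Summing the Maxima}

\begin{proof}[Proof of Lemma~\ref{l:schedule}]
The bounds on the size of the schedule were shown above. Fix a round $r$ of a node $v$ of height $h\ge1$, and an index $u=(a,b)$. Let $i^+$ and $i^-$ be the two slots of the round with this index. Put
\[
\eta_{a,b}=(P_{R_u}(r)-P_{L_u}(r))/\eps_h .
\]
By Lemma~\ref{l:peak}, $|\eta_{a,b}|\le\frac14$. Moreover, $\eta_{a,b}$ depends only on parameters of nodes of height less than $h$. For all reals $p,q,z$,
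\[
\max\{p,q+z\}+\max\{p,q-z\}=p+q+\max\{|z|,|q-p|\}.
\]
Apply this with $p=P_{L_u}(r)$, $q=P_{R_u}(r)+\eps_h\zeta_a$ and $z=\eps_h(\xi_a-b)$. By Lemma~\ref{l:peak},
\[
P_v(i^+)+P_v(i^-)=2+6Ku\eps_h+P_{L_u}(r)+P_{R_u}(r)+\eps_h\bigl(\zeta_a+\max\{|\xi_a-b|,\,|\zeta_a+\eta_{a,b}|\}\bigr).
\]

Sum this equation over all inner nodes, rounds and indices. Every slot of a non-root inner node appears once on each side, and the leaves contribute zero. Index the $W/2$ pairs of parameters by $\iota$, and let $h(\iota)$ be the height of the node that owns pair $\iota$. For a constant $C_1$ that depends only on $K$, we get
\begin{equation}\label{eq:total}
\sum_{i=1}^WP_i(\xi,\zeta)=C_1+\sum_\iota\eps_{h(\iota)}\Bigl(K\zeta_\iota+\sum_{b=1}^K\max\{|\xi_\iota-b|,\,|\zeta_\iota+\eta_{\iota,b}|\}\Bigr).
\end{equation}
Define
\[
\varphi(z)=\frac{z(z-1)+(K-z)(K-z+1)}2,\qquad Q(\xi,\zeta)=C_1+\sum_\iota\eps_{h(\iota)}\bigl(K\zeta_\iota+\varphi(\xi_\iota)\bigr).
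\]
The function $\sum_{b=1}^K|z-b|$ agrees with $\varphi$ on $[K]$ and is linear between consecutive integers. Since $\varphi$ is strictly convex, that function exceeds $\varphi$ at every non-integer $z\in[1,K]$. So if some $\xi_\iota$ is not an integer, then~\eqref{eq:total} exceeds $Q(\xi,\zeta)$ for every $\zeta$.

Conversely, let all $\xi_\iota$ be integers. In order of increasing height, set $\zeta_\iota=-\eta_{\iota,\xi_\iota}\in[-\frac14,\frac14]$. For $b=\xi_\iota$, both terms of the maximum in~\eqref{eq:total} vanish. For $b\ne\xi_\iota$, we have $|\zeta_\iota+\eta_{\iota,b}|\le\frac12<|\xi_\iota-b|$. Thus every maximum equals $|\xi_\iota-b|$, and~\eqref{eq:total} equals $Q(\xi,\zeta)$.
\end{proof}

\end{document}
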